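\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}

\usepackage{bm}
\usepackage{braket}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gt}{\gamma_{\mathrm{tot}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Superradiance without entanglement: exact conditions for multilevel atoms and for arbitrary arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-level atoms that decay from the fully excited state in the Dicke limit are known to remain separable. We determine how far this property extends. For $N\ge2$ atoms with any number of levels and any set of independent collective decay channels, all separable mixtures of Dicke states remain separable if and only if the square roots of the decay rates are the distances between points of a Euclidean space. In that case a linear stochastic equation for one atom gives an explicit decomposition into product states. We also find the exact amount of collective dephasing needed to include initial states with coherences. For fully excited atoms with several ground states, separability holds for all $N$ and all times exactly when the branching rates are equal. Finally, we drop permutation symmetry. Under purely dissipative decay with an arbitrary matrix of cooperative rates, fully excited two-level atoms remain separable if and only if they split into independent ideal Dicke ensembles. In every other case the state has a negative partial transpose at all sufficiently late times.
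\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Excited atoms that share a radiation mode synchronize while they decay and release their energy in a short pulse~\cite{Dicke1954,GrossHaroche}. Dicke's model of this process makes two idealizations: each atom has two levels, and all atoms couple to the field in the same way. Real emitters often have several decay channels, and their couplings depend on their positions.

In the ideal model the pulse involves no entanglement among the atoms. This was found for small ensembles by Wolfe and Yelin~\cite{WolfeYelin2014} and for larger ones by Rosario \textit{et al.}~\cite{Rosario2025}. Bassler showed for every $N$ that separable mixtures of Dicke states stay separable~\cite{Bassler2025}. Bostan~\cite{Bostan2026} then gave a constructive proof for the fully excited state, in which the weights of the product states are generated by the one-dimensional diffusion of Narducci \textit{et al.}~\cite{Narducci1974}.

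Several ways of producing entanglement are also known. Hartmann proved that tilted coherent spin states become entangled under ideal Dicke decay, and considered the effect of additional decay and dephasing~\cite{Hartmann2026}. Burgess and Gauger found entangled steady states under weak local pumping~\cite{Burgess2026}. Late-time entanglement due to subradiance was found for two atoms by Ficek and Tana\'s~\cite{FicekTanas}, and was studied for larger ensembles by Santos \textit{et al.}~\cite{Santos2022}. For atoms with several ground states, Holzinger \textit{et al.}\ obtained the exact populations~\cite{Holzinger2025}. These do not by themselves settle separability, which for mixtures of multilevel Dicke states is a hard problem~\cite{Tura2018}. To our knowledge, no necessary and sufficient condition valid for general $N$ has been given once either idealization is removed.

Here we give such conditions in both directions. Theorem~\ref{th:euclid} extends the results of Refs.~\cite{Bassler2025,Bostan2026} to any number of levels, with an explicit decomposition, and shows that its geometric hypothesis on the rates cannot be weakened. Theorem~\ref{th:branch} settles the case of a fully excited state that decays into several ground states. Theorem~\ref{th:array} classifies all purely dissipative arrays of two-level atoms that stay separable after full inversion, and gives a criterion for entanglement in the presence of dipole--dipole interactions.

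Section~\ref{sec:model} defines the models and collects the separability criteria. The theorems are stated and proved in Sec.~\ref{sec:results}. In Sec.~\ref{sec:discussion} we recover the diffusion of Ref.~\cite{Bostan2026} and work out examples, and Sec.~\ref{sec:conclusions} lists what remains open.

\section{Models and separability conditions}\label{sec:model}

Throughout, separable means fully separable, i.e., a mixture of products of $N$ single-atom states. We abbreviate positive and negative partial transpose by PPT and NPT. A state that is NPT across some cut is entangled~\cite{Peres1996}.

\subsection{Master equations}

The first model consists of $N$ identical atoms with levels $a=0,\dots,d-1$, ordered by energy. For a single-atom operator $X$ we write $\hat X=\sum_iX^{(i)}$. In particular, $\hat S_{ab}=\sum_i(\ket a\!\bra b)^{(i)}$ and $\hat n_a=\hat S_{aa}$. With $\DD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation is
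\begin{equation}
\dot\rho=\sum_{a<b}\gamma_{ab}\,\DD[\hat S_{ab}]\rho+\sum_\mu\DD[\hat C_\mu]\rho .
\label{eq:multi}
\end{equation}
Here $\gamma_{ab}\ge0$ is the rate of the transition $b\to a$, and is zero if that transition is absent. The second sum, which may be omitted, describes collective dephasing, with $C_\mu=\sum_ac_{a\mu}\ket a\!\bra a$ and real $c_{a\mu}$. We set $\kappa_{ab}=\sum_\mu(c_{a\mu}-c_{b\mu})^2$. For $d=2$ the generator is $\gamma\DD[\hat S_-]+\kappa\DD[\hat S_z]$, and $\kappa=0$ is Dicke's model.

The second model consists of $N$ two-level atoms with arbitrary couplings~\cite{Lehmberg},
\begin{equation}
\begin{aligned}
\dot\rho&=-G\rho-\rho\,G^\dagger+\sum_{i,j}\Gamma_{ij}\,\sigma_j^-\rho\,\sigma_i^+,\\
G&=\sum_{i,j}M_{ij}\,\sigma_i^+\sigma_j^-,\qquad M=\tfrac12\Gamma+\ii J .
\end{aligned}
\label{eq:array}
\end{equation}
The decay matrix $\Gamma$ is positive semidefinite. The Hermitian matrix $J$ contains detunings and coherent exchange. Writing $\Gamma_{ij}=\sum_\nu\ell_{\nu i}^*\ell_{\nu j}$, the jump operators are $L_\nu=\sum_j\ell_{\nu j}\sigma_j^-$.

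\subsection{Symmetries of the models}

Equation~\eqref{eq:multi} preserves the symmetric subspace, and we call states supported on it \emph{symmetric}. A basis is given by the Dicke states $\ket n$, where $n=(n_0,\dots,n_{d-1})$ lists the level occupations. On this subspace $\hat S_{ab}^\dagger\hat S_{ab}=\hat n_b(\hat n_a+1)$ for $a\neq b$. The equation only couples matrix elements $\braket{n|\rho|m}$ with the same value of $n-m$. It therefore preserves the \emph{diagonal} states $\rho=\sum_np(n)\ket n\!\bra n$.

For Eq.~\eqref{eq:array}, let $\ket S$ be the configuration in which exactly the atoms of the set $S$ are excited. Starting from $\ket e^{\otimes N}$, no coherence between different excitation numbers develops. Thus $\rho=\bigoplus_k\rho_k$, where $\rho_k$ is the block with $k$ excitations, and we write $p_k=\tr\rho_k$.

\subsection{Coherent states and separability conditions}

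Every product vector in a decomposition of a symmetric state is itself symmetric. The separable symmetric states are therefore the mixtures of coherent states $\ket\psi^{\otimes N}$. For a diagonal state define
\begin{equation}
w(n)=p(n)\,\frac{\prod_an_a!}{N!},
\end{equation}
which is the matrix element of $\rho$ between any two configurations with occupations $n$. Averaging over the phases of $\psi_a=\sqrt{x_a}\,\ee^{\ii\phi_a}$ shows that the state is separable whenever
\begin{equation}
w(n)=\int\dd\nu(x)\prod_ax_a^{n_a}
\label{eq:moment}
\end{equation}
for a positive measure $\nu$ on $[0,\infty)^d$.

We use two standard tests for entanglement. First, if the two-atom reduction $\rho_{12}$ of a symmetric state is PPT, then~\cite{TothGuhne}
\begin{equation}
\avg{X^{(1)}X^{(2)}}\ge0\quad\text{for every Hermitian }X.
\label{eq:witness}
\end{equation}
Indeed, the swap $F$ satisfies $F\rho_{12}=\rho_{12}$, so the left-hand side is the expectation of $X^{(1)}FX^{(1)}$. The partial transpose of this operator on atom $2$ is positive.

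Second, let $u,u'$ be configurations on one side of a cut and $s,s'$ configurations on the other. If $\rho$ is PPT across the cut, a $2\times2$ principal minor of the partial transpose gives
\begin{equation}
|\braket{us|\rho|u's'}|^2\le\braket{u's|\rho|u's}\braket{us'|\rho|us'}.
\label{eq:minor}
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Arbitrary level schemes}

For real vectors $y$ with $\sum_ay_a=0$, define the quadratic forms
\begin{equation}
Q_\gamma(y)=-\sum_{a<b}\gamma_{ab}y_ay_b,\quad
Q_\kappa(y)=-\sum_{a<b}\kappa_{ab}y_ay_b .
\end{equation}
Inequalities between these forms refer to such $y$ only. For any real vectors $\bm v_a$ and real numbers $x_a$,
\begin{multline}
\sum_{a<b}|\bm v_a-\bm v_b|^2x_ax_b\\
=\Bigl(\sum_ax_a\Bigr)\sum_ax_a|\bm v_a|^2-\Bigl|\sum_ax_a\bm v_a\Bigr|^2 .
\label{eq:identity}
\end{multline}
Hence $Q_\kappa(y)=\sum_\mu(\sum_ac_{a\mu}y_a)^2$. Moreover, $Q_\gamma\ge0$ if and only if there are points $\bm v_a\in\mathbb R^{d-1}$ with
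\begin{equation}
\sqrt{\gamma_{ab}}=|\bm v_a-\bm v_b|\quad\text{for all }a<b .
\label{eq:euclid}
\end{equation}
This is Schoenberg's criterion~\cite{Schoenberg}. One direction follows from Eq.~\eqref{eq:identity}. For the other, write $Q_\gamma(y)=|\sum_ay_a\bm v_a|^2$ and take for $y$ the difference of two basis vectors.

Given such points, consider the linear It\^o equation for an unnormalized single-atom vector $\psi(t)$,
\begin{equation}
\begin{aligned}
\dd\psi_a={}&-\frac{h_a}{2}\psi_a\dd t+\frac{\psi_a}{\sqrt2}\,\bm v_a\cdot\dd\bm B
+\sum_{b>a}\sqrt{\gamma_{ab}}\,\psi_b\dd Z_{ab},\\
h_a={}&\bigl(N-\tfrac12\bigr)|\bm v_a|^2+\sum_{b<a}\gamma_{ba}.
\end{aligned}
\label{eq:sde}
\end{equation}
Here $\bm B$ is a standard real Wiener process, and the $Z_{ab}$ are complex Wiener processes with $|\dd Z_{ab}|^2=\dd t$ and $\dd Z_{ab}^2=0$. The unit vector $\psi(0)$ is drawn from a decomposition of $\rho(0)$ into coherent states. All these sources of randomness are independent.

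\begin{theorem}\label{th:euclid}
Fix $N\ge2$ and $d\ge2$, and consider Eq.~\eqref{eq:multi}.

(a) Every separable diagonal state remains separable at all times if and only if $Q_\gamma\ge0$. In that case
\begin{equation}
\rho(t)=\EE\Bigl[\bigl(\ket{\psi(t)}\!\bra{\psi(t)}\bigr)^{\otimes N}\Bigr].
\label{eq:decomp}
\end{equation}

(b) Every separable symmetric state remains separable at all times if and only if $0\le Q_\gamma\le2Q_\kappa$. In that case Eq.~\eqref{eq:decomp} holds with $\psi_a(t)$ multiplied by $\ee^{\ii\bm u_a\cdot\bm B'(t)}$. Here $\bm B'$ is a further independent Wiener process, and the real vectors $\bm u_a$ satisfy $|\sum_ay_a\bm u_a|^2=Q_\kappa(y)-\frac12Q_\gamma(y)$.

If the condition in (a) or (b) fails, the corresponding class contains an initial state for which every pair of atoms is NPT at all sufficiently small $t>0$.
\end{theorem}

The construction decouples a two-body term by noise, as do the stochastic product states of Carusotto \textit{et al.}~\cite{Carusotto2001}. There the bra and the ket evolve differently, whereas separability requires them to coincide. For the converse we use a short-time test of the kind introduced for two qubits by Benatti \textit{et al.}~\cite{Benatti2003}.

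\begin{proof}
\emph{Sufficiency.} Let $\hat{\bm v}=\sum_a\bm v_a\hat n_a$ and $K=\sum_{a<b}\gamma_{ab}\hat S_{ab}^\dagger\hat S_{ab}$. By Eq.~\eqref{eq:identity}, on the symmetric subspace,
\begin{equation}
K=\sum_a\Bigl(h_a+\tfrac12|\bm v_a|^2\Bigr)\hat n_a-\hat{\bm v}^2 .
\label{eq:K}
\end{equation}
Apply It\^o's formula to $\Psi=\psi^{\otimes N}$. Since $\dd Z_{ab}^2=0$, only $\bm B$ produces cross terms between different atoms. Their sum is $\frac14(\hat{\bm v}^2-\sum_a|\bm v_a|^2\hat n_a)\Psi\dd t$. Adding the one-body drift $-\frac12\sum_ah_a\hat n_a\Psi\dd t$ and using Eq.~\eqref{eq:K}, we get
\begin{multline}
\dd\Psi=-\Bigl(\tfrac12K+\tfrac14\hat{\bm v}^2\Bigr)\Psi\dd t
+\tfrac{1}{\sqrt2}\,(\hat{\bm v}\cdot\dd\bm B)\Psi\\
+\sum_{a<b}\sqrt{\gamma_{ab}}\,\hat S_{ab}\Psi\dd Z_{ab}.
\end{multline}
The solution of Eq.~\eqref{eq:sde} has finite moments of all orders, so the stochastic integrals in $\dd(\Psi\Psi^\dagger)$ have zero mean. Therefore $R=\EE[\Psi\Psi^\dagger]$ satisfies $R(0)=\rho(0)$ and
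\begin{equation}
\dot R=\sum_{a<b}\gamma_{ab}\DD[\hat S_{ab}]R+\frac12\sum_\mu\DD[\hat v_\mu]R .
\label{eq:R}
\end{equation}

Equations~\eqref{eq:multi} and~\eqref{eq:R} differ only in their dephasing terms. These damp $\ket n\!\bra m$ at the rates $\frac12Q_\kappa(n-m)$ and $\frac14Q_\gamma(n-m)$, respectively. Because $n-m$ is conserved,
\begin{equation}
\braket{n|\rho(t)|m}=\ee^{-\frac t2(Q_\kappa-\frac12Q_\gamma)(n-m)}\braket{n|R(t)|m}.
\end{equation}
For a diagonal initial state only $n=m$ occurs, so $\rho=R$. In case (b) the exponential equals the average of $\exp[\ii\sum_a(n_a-m_a)\bm u_a\cdot\bm B'(t)]$, which is the factor produced by the random phases. In both cases $\rho(t)$ is a mixture of coherent states with the non-negative weights $\|\psi(t)\|^{2N}$.

\emph{Necessity.} Start from $\ket\psi^{\otimes N}$, and let $O=X^{(1)}X^{(2)}$ with $X$ Hermitian and $\braket{\psi|X|\psi}=0$. Then $\avg O=0$ initially. A term $\DD[\hat L]$ contributes
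\begin{equation}
\re\avg{\hat L^\dagger[O,\hat L]}
=2\re\bigl\{\braket{\psi|L^\dagger X|\psi}\braket{\psi|[X,L]|\psi}\bigr\}
\label{eq:slope}
\end{equation}
to its initial derivative. To see this, use $[O,\hat L]=[X,L]^{(1)}X^{(2)}+X^{(1)}[X,L]^{(2)}$. Each term has zero mean unless $\hat L^\dagger$ acts on the atom that carries the bare $X$.

Fix a real $y$ with $\sum_ay_a=0$. Choose the unit vector $\psi_a\propto\epsilon^a$ with $\epsilon>0$, and set $\varphi_a=y_a/\psi_a$, so that $\varphi\perp\psi$. Suppose that $X\psi=\eta\varphi$ with $\eta=1$ or $\eta=\ii$. For real $L$, Eq.~\eqref{eq:slope} then equals
\begin{equation*}
2\braket{\varphi|L|\psi}^2-2\eta^2\braket{\varphi|L|\psi}\braket{\psi|L|\varphi}.
\end{equation*}
Summing over the terms of Eq.~\eqref{eq:multi} gives
\begin{multline}
\frac12\frac{\dd\avg O}{\dd t}\Big|_{t=0}
=\eta^2Q_\gamma(y)+(1-\eta^2)Q_\kappa(y)\\
+\sum_{a<b}\gamma_{ab}\,y_a^2\,\epsilon^{2(b-a)} .
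\label{eq:slope2}
\end{multline}
The last sum vanishes as $\epsilon\to0$.

If $Q_\gamma(y)<0$, take $X=\sum_a(y_a/\psi_a^2)\ket a\!\bra a$, for which $\eta=1$. For small $\epsilon$ the derivative is negative, and Eq.~\eqref{eq:witness} is violated at small $t>0$. Since $X$ is diagonal, $\avg O$ depends only on the populations $p(n,t)$. The same violation therefore occurs for the phase average of the initial state, which is separable and diagonal.

If $Q_\gamma(y)>2Q_\kappa(y)$, take $X=\ii\ket\varphi\!\bra\psi-\ii\ket\psi\!\bra\varphi$, for which $\eta=\ii$. The derivative is again negative for small $\epsilon$.
\end{proof}

\subsection{Branching decay from the fully excited state}

The converse in Theorem~\ref{th:euclid} uses specially chosen initial states. For the multichannel model of Ref.~\cite{Holzinger2025} the fully excited state suffices, once $N$ is large enough. In this model one level $e$ decays into ground levels, now labeled $a=1,\dots,d-1$, at rates $\gamma_a>0$. There are no other transitions. Let $\gt=\sum_a\gamma_a$.

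\begin{theorem}\label{th:branch}
Let the initial state be $\ket e^{\otimes N}$.

(a) If all $\gamma_a$ are equal, $\rho(t)$ is separable for all $N$ and $t$.

(b) If two rates differ, say $\gamma_1>\gamma_2$, let $q=\lfloor\gamma_1/(\gamma_1-\gamma_2)\rfloor$. For every $N\ge4q+2$ and all sufficiently large finite $t$, the state $\rho(t)$ is NPT between any $q+1$ atoms and the rest.

(c) The limit $\rho(\infty)$ is separable for all rates and all $N$.
\end{theorem}

\begin{proof}
(a) Place all ground levels at one point and $e$ at distance $\sqrt{\gamma_1}$ from it. Then Eq.~\eqref{eq:euclid} holds, and Theorem~\ref{th:euclid} applies.

(b) As in Ref.~\cite{Hartmann2026}, we compare the decay rates of the two sides of a PPT inequality. Consider occupations in which only the levels $e,1,2$ appear, and label them by $(m_1,m_2)$. The total rate out of such a state is
\begin{equation}
f(m_1,m_2)=(N-m_1-m_2)(\gt+\gamma_1m_1+\gamma_2m_2).
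\end{equation}
Put $\Delta=\gamma_1-\gamma_2$ and $r=N-2q-2$. Then $q\Delta>\gamma_2$ and $r\ge2q\ge2$. The three states
\begin{equation}
n=(q,r+q+1),\quad n'=(2q,r),\quad n''=(0,N)
\end{equation}
have one, two, and no excited atoms.

In Eq.~\eqref{eq:minor}, let $u$ consist of $q+1$ atoms in level $2$, and let $u'$ consist of one atom in $e$ and $q$ atoms in level $1$. Choose $s$ and $s'$ so that $us$ and $u's'$ both have occupations $n$. Then $u's$ and $us'$ have occupations $n'$ and $n''$, and PPT requires
\begin{equation}
w(n)^2\le w(n')\,w(n'')\le w(n').
\label{eq:logconvex}
\end{equation}

The state $n$ has positive population for $t>0$, and $\dot p(n)\ge-f(n)p(n)$. Hence $w(n)\ge c\,\ee^{-f(n)t}$ at large $t$, with $c>0$.

Every path to $n'$ stays in the rectangle $0\le m_1\le2q$, $0\le m_2\le r$. Each path contributes a convolution of the exponentials $\ee^{-f(m)t}$ of the states it visits. Hence $w(n')=O(t^N\ee^{-\lambda t})$, where $\lambda$ is the minimum of $f$ on the rectangle. Since $f$ is concave in each variable separately, this minimum is attained at a corner. From $f(n)=\gt+q\gamma_1+(r+q+1)\gamma_2$ and $\gt\ge\gamma_1+\gamma_2$ we find
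\begin{equation}
\begin{aligned}
f(2q,r)-2f(n)&=2(q\Delta-\gamma_2),\\
f(0,0)-2f(n)&\ge r\Delta-2\gamma_2,\\
f(0,r)-2f(n)&\ge2\gamma_2(qr-1),\\
f(2q,0)-2f(n)&\ge r\Delta+2qr\gamma_1+2(q\Delta-\gamma_2).
\end{aligned}
\end{equation}
All four right-hand sides are positive. Thus $\lambda>2f(n)$, and Eq.~\eqref{eq:logconvex} fails at all large $t$.

(c) Each jump selects channel $a$ with probability proportional to $\gamma_a(n_a+1)$, as in a P\'olya urn~\cite{Holzinger2025}. Following Athreya and Karlin~\cite{AthreyaKarlin}, we generate the same sequence of jumps by independent birth processes with rates $\gamma_a(n_a+1)$. Their law at an auxiliary time $s$ is $\ee^{-\gt s}\prod_a(1-\ee^{-\gamma_as})^{n_a}$.

For $\sum_an_a=N$, the population $p(n,\infty)$ is the probability that these processes visit $n$. This is the mean time spent in $n$ multiplied by the exit rate $\sum_a\gamma_a(n_a+1)$. Using $k!=\int_0^\infty x^k\ee^{-x}\dd x$, we obtain
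\begin{multline}
w(n,\infty)=\frac1{N!}\int_0^\infty\!\dd s\int_{x_a\ge0}\!\dd^{d-1}x\;
\ee^{-\gt s-\sum_ax_a}\\
\times\Bigl(\sum_a\gamma_ax_a\Bigr)\prod_a\bigl[x_a(1-\ee^{-\gamma_as})\bigr]^{n_a},
\end{multline}
which has the form~\eqref{eq:moment}.
\end{proof}

\subsection{Arbitrary arrays of two-level atoms}

We call a matrix $M$ \emph{irreducible} if any atom can be reached from any other by steps $j\to i$ with $M_{ij}\ne0$. After relabeling the atoms, $\Gamma$ is a direct sum of irreducible blocks. A \emph{Dicke block} is one of the form $\Gamma_{ij}=\gamma\,\ee^{\ii(\phi_j-\phi_i)}$. Every $1\times1$ block is of this form.

\begin{theorem}\label{th:array}
Let $\rho(t)$ solve Eq.~\eqref{eq:array} with $N\ge2$ and initial state $\ket e^{\otimes N}$.

(a) Let $J=0$. Then $\rho(t)$ is separable at all times if and only if every irreducible block of $\Gamma$ is a Dicke block. Otherwise there is an atom such that $\rho(t)$ is NPT between this atom and the rest for all sufficiently large finite $t$.

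(b) Let $J$ be arbitrary. Suppose that $M$ is irreducible, that $|\Gamma_{ij}|^2<\Gamma_{ii}\Gamma_{jj}$ for all $i\ne j$, and that the eigenvalues of $M$ do not all have the same real part. Then there are arbitrarily large times at which $\rho(t)$ is NPT between one atom and the rest.
\end{theorem}

The mechanism is the subradiance identified in Refs.~\cite{FicekTanas,Santos2022}. A general proof cannot rely on the slowest single-excitation mode alone. That mode may never be populated, and multiply excited states may decay more slowly per excitation. We therefore introduce the reachable subspaces
\begin{equation}
\begin{aligned}
\RR_N&=\operatorname{span}\{\ket e^{\otimes N}\},\\
\RR_k&=\operatorname{span}\{G^mL_\nu\chi:\ \chi\in\RR_{k+1},\ m\ge0,\ \text{all }\nu\}.
\end{aligned}
\end{equation}
They are invariant under $G$. Let $E_k$ be twice the smallest real part of an eigenvalue of $G$ on $\RR_k$, with $E_k=\infty$ if $\RR_k=\{0\}$. Since $G+G^\dagger\ge0$, we have $E_k\ge0$. Also $E_N=N\bar\gamma$, where $\bar\gamma=\tr\Gamma/N$.

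\begin{lemma}
Let $M$ be irreducible, and suppose that $E_l<l\bar\gamma$ for some $l\ge1$. Then there are arbitrarily large times at which $\rho(t)$ is NPT between one atom and the rest. If $J=0$, this holds for a fixed atom at all sufficiently large times.
\end{lemma}

\begin{proof}
\emph{Step 1: support and decay of the blocks.} For $k<N$,
\begin{equation}
\rho_k(t)=\int_0^t\dd s\;\ee^{-G(t-s)}F_k(s)\,\ee^{-G^\dagger(t-s)},
\label{eq:duhamel}
\end{equation}
where $F_k=\sum_\nu L_\nu\rho_{k+1}L_\nu^\dagger\ge0$. By downward induction, the range of $\rho_k(t)$ is exactly $\RR_k$ for $t>0$. Indeed, a vector is in its kernel if and only if it is orthogonal to $\ee^{-Gs}L_\nu\RR_{k+1}$ for all $\nu$ and $0<s<t$, and these spaces span $\RR_k$. The same induction gives, for every $\varepsilon>0$,
\begin{equation}
p_k(t)=O\bigl(\exp[-(\min_{l\ge k}E_l-\varepsilon)t]\bigr).
\label{eq:pk}
\end{equation}

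\emph{Step 2: choice of the block.} Let $\mu=\min_{l\ge1}E_l/l$, so that $0\le\mu<\bar\gamma$. From now on $k$ is the largest index that attains this minimum. Then $1\le k\le N-1$. For $l\ge k+1$ we have $E_l>\mu(k+1)$, and for $l\ge k-1$ we have $E_l\ge\mu(k-1)$. By Eq.~\eqref{eq:pk} there is a $\delta>0$ such that
\begin{equation}
p_{k+1}+\sqrt{p_{k+1}p_{k-1}}=O\bigl(\ee^{-(E_k+\delta)t}\bigr).
\label{eq:gap}
\end{equation}

\emph{Step 3: asymptotics of this block.} We work within $\RR_k$. Let $V$ be the sum of the generalized eigenspaces of $G$ whose eigenvalues have real part $E_k/2$, and let $P$ be the spectral projection onto $V$. By Eq.~\eqref{eq:gap}, the integral
\begin{equation}
Y=\int_0^\infty\dd s\;\ee^{Gs}PF_k(s)P^\dagger\ee^{G^\dagger s}
\end{equation}
converges exponentially fast. Its integrand is positive semidefinite and supported on $V$. The integral up to time $t>0$ equals $\ee^{Gt}P\rho_k(t)P^\dagger\ee^{G^\dagger t}$, which has range $V$ by Step~1. Hence $Y$ has range exactly $V$.

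In Eq.~\eqref{eq:duhamel}, insert $P+(1-P)$ on the left of $F_k$ and its adjoint on the right. Every term containing $1-P$ decays at a rate strictly larger than $E_k$. Therefore
\begin{equation}
\begin{gathered}
\ee^{E_kt}\rho_k(t)=\Sigma(t)+o(1),\\
\Sigma(t)=\ee^{E_kt}\,\ee^{-Gt}\,Y\,\ee^{-G^\dagger t}.
\end{gathered}
\label{eq:asym}
\end{equation}

\emph{Step 4: $Y$ is not diagonal in the configuration basis.} Suppose that it is. Then $V$ is spanned by a nonempty family of configurations $\ket S$. Since $V$ is invariant under $G$, this family is closed under hops from an excited atom $j$ to an unexcited atom $i$ with $M_{ij}\neq0$.

Such hops can transfer an excitation from any $j\in S$ to any $i\notin S$, leaving the rest unchanged. This follows by induction on the length of a shortest path $j\to j'\to\dots\to i$. If $j'\notin S$, hop from $j$ to $j'$ and then transfer from $j'$ to $i$. If $j'\in S$, do the same two operations in the opposite order.

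So $V$ is the whole $k$-excitation sector, and every eigenvalue of $G$ in this sector has real part $E_k/2$. Taking the trace shows that $E_k$ is the average of $\sum_{i\in S}\Gamma_{ii}$ over all $S$ of size $k$, which is $k\bar\gamma$. This contradicts $\mu<\bar\gamma$.

\emph{Step 5: violation of PPT.} Choose $S\ne T$ with $\braket{S|Y|T}\ne0$, and an atom $i\in T\setminus S$. If $\rho(t)$ is PPT between $i$ and the rest, Eq.~\eqref{eq:minor} gives
\begin{equation}
|\braket{S|\rho(t)|T}|\le\sqrt{p_{k+1}(t)\,p_{k-1}(t)} .
\end{equation}
By Eqs.~\eqref{eq:gap} and~\eqref{eq:asym}, $\braket{S|\Sigma(t)|T}$ must then tend to zero along any sequence of such times $t\to\infty$.

If $J=0$, then $G$ is Hermitian and $\Sigma(t)=Y$, so there is no such sequence. In general, $\braket{S|\Sigma(t)|T}$ is a finite linear combination of functions $t^m\ee^{\ii\omega t}$ with real $\omega$, and it is nonzero at $t=0$. It cannot tend to zero as $t\to\infty$: after division by the highest power of $t$ present, its squared modulus has a positive long-time average. Hence PPT fails at arbitrarily large times.
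\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:array}]
We first exhibit some reachable states, assuming that all $\Gamma_{ii}>0$. Call two atoms equivalent if the columns $(\ell_{\nu i})_\nu$ and $(\ell_{\nu j})_\nu$ are parallel, i.e., if $|\Gamma_{ij}|^2=\Gamma_{ii}\Gamma_{jj}$. Let $S$ be an equivalence class. Among the linear combinations $L=\sum_jg_j\sigma_j^-$ of the $L_\nu$ with $g_j=0$ on $S$, a generic one has $g_j\ne0$ for all $j\notin S$. Then $L^{N-|S|}\ket e^{\otimes N}$ is a nonzero multiple of $\ket S$, so
\begin{equation}
\ket S\in\RR_{|S|}\quad\text{for every class }S.
\label{eq:reach}
\end{equation}

(b) Here the classes are single atoms. By Eq.~\eqref{eq:reach}, $\RR_1$ is the full one-excitation sector, on which $G$ acts as $M$. The real parts of the eigenvalues of $M$ have mean $\bar\gamma/2$ and are not all equal. Thus $E_1<\bar\gamma$, and the Lemma applies.

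(a) Different blocks evolve independently, so $\rho(t)$ is a tensor product over the blocks. Local phase rotations turn a Dicke block into Dicke's model, which is separable by Refs.~\cite{Bassler2025,Bostan2026} or by Theorem~\ref{th:euclid}. It remains to check the hypothesis of the Lemma when $\Gamma$ is irreducible and is not a Dicke block. Such a matrix has size at least two, and all $\Gamma_{ii}>0$.

If $\Gamma$ has rank at least two, there are at least two classes. They partition the atoms, so one class $S$ satisfies
\begin{equation}
\braket{S|2G|S}=\sum_{i\in S}\Gamma_{ii}\le|S|\,\bar\gamma .
\end{equation}
By irreducibility $\ket S$ is not an eigenvector of the Hermitian operator $G$. Equation~\eqref{eq:reach} and the variational principle then give the strict inequality $E_{|S|}<|S|\bar\gamma$.

If $\Gamma$ has rank one, there is a single jump operator $L=\sum_j\ell_j\sigma_j^-$, with nonzero $\ell_j$ whose moduli are not all equal. The space $\RR_1$ contains
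\begin{equation}
L^{N-1}\ket e^{\otimes N}\propto\sum_j\ell_j^{-1}\ket{\{j\}} .
\end{equation}
In the one-excitation sector the range of $2G=L^\dagger L$ is spanned by $\sum_j\ell_j^*\ket{\{j\}}$. These two vectors are not parallel, so the invariant space $\RR_1$ contains a nonzero vector annihilated by $G$. Thus $E_1=0<\bar\gamma$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Closed form and the one-dimensional diffusion}

Equation~\eqref{eq:sde} is triangular and can be integrated level by level. Take the setting of Theorem~\ref{th:branch}(a) with unit rates, $v_e=1$, and $v_a=0$. Then
\begin{equation}
\xi_t\equiv|\psi_e(t)|^2=\ee^{\sqrt2B(t)-(N+d-1)t}.
\end{equation}
Given $B$, the ground-state amplitudes are independent centered complex Gaussians with variance $I_t=\int_0^t\xi_s\dd s$. Equation~\eqref{eq:decomp} becomes
\begin{equation}
p(n,t)=\frac{N!}{n_e!}\,\EE\bigl[\xi_t^{\,n_e}I_t^{\,N-n_e}\bigr].
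\end{equation}

For $d=2$, put $\zeta=|\psi_g|^2$. We have $\dd\xi=-N\xi\dd t+\sqrt2\,\xi\dd B$ and $\dd\zeta=\xi\dd t+\sqrt{2\xi\zeta}\dd\tilde B$, with $\tilde B$ independent of $B$. It\^o's formula for $z=\xi/(\xi+\zeta)$ yields
\begin{equation}
\dd z=-z[N(1-z)+z]\dd t+\sqrt{2z^2(1-z)}\dd W .
\end{equation}
The weight $(\xi+\zeta)^N$ is a martingale with zero covariation with $z$, so by Girsanov's theorem reweighting leaves this equation unchanged. It is the diffusion of Ref.~\cite{Bostan2026}, which is thus the two-level case of Eq.~\eqref{eq:sde}. No condition on the rates appears there because two points can be placed at any distance.

\subsection{Level schemes, temperature, and driving}

For three levels, Eq.~\eqref{eq:euclid} is the triangle inequality
\begin{equation}
\bigl|\sqrt{\gamma_{01}}-\sqrt{\gamma_{12}}\bigr|\le\sqrt{\gamma_{02}}\le\sqrt{\gamma_{01}}+\sqrt{\gamma_{12}} .
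\end{equation}
In the $\Lambda$, V, and ladder schemes one rate vanishes, so the other two must be equal. If all transitions are allowed, no fine tuning is needed. For any $d$, equal rates correspond to a regular simplex, $Q_\gamma$ is then positive definite, and the condition holds for all nearby rates.

Thermal photons add terms proportional to $\DD[\hat S_{ab}]+\DD[\hat S_{ab}^\dagger]$. Each is a sum of two dissipators with Hermitian collective jump operators, and so generates averages of rotations $U^{\otimes N}$. It also preserves diagonal states. By the Trotter formula, the conditions of Theorem~\ref{th:euclid} therefore remain sufficient for separability at any temperature.

The same argument allows a collective drive $-\ii[\hat H,\rho]$ in part (b), and such a drive does not contribute to Eq.~\eqref{eq:slope2}. Hence the driven Dicke model at zero temperature keeps all separable symmetric states separable if and only if
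\begin{equation}
\kappa\ge\gamma/2 ,
\end{equation}
for every $N\ge2$ and every drive. This matches Hartmann's mechanism~\cite{Hartmann2026}, in which a coherence decaying at the rate $(N-1)\gamma$ outlives populations decaying at the rate $N\gamma$. Dephasing adds $2\kappa$ to the former rate and closes the gap at $\kappa=\gamma/2$. Theorem~\ref{th:euclid} shows that from this value on there is no entanglement of any kind, at any time.

\subsection{Departures from the Dicke limit}

Independent decay at a rate $\gamma'>0$ changes Dicke's matrix to $\Gamma_{ij}=\gamma+\gamma'\delta_{ij}$. By Theorem~\ref{th:array}(a), the fully excited state then becomes entangled for every $N\ge2$ and all $\gamma,\gamma'>0$.

Nonzero couplings of unequal strength to one lossy cavity mode give the rank-one case. There $\mu=0$ in the Lemma, so $\rho_k\to Y$ while $p_{k+1}\to0$. The stationary state itself is then NPT.

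For identical atoms with parallel dipoles at distinct points of free space, all $M_{ij}$ are nonzero and $|\Gamma_{ij}|<\Gamma_{ii}$ for $i\neq j$. By Theorem~\ref{th:array}(b), every such array becomes entangled, except possibly when all its single-excitation modes have the same lifetime. The hypothesis on lifetimes cannot be dropped from the theorem: if $\Gamma$ is a multiple of the identity, the state remains a product for every $J$.

\section{Conclusions}\label{sec:conclusions}

The separability of Dicke superradiance is the simplest case of a geometric criterion. Collective decay preserves the separability of mixtures of Dicke states exactly when the square roots of the rates are Euclidean distances, and a linear single-atom equation then supplies the decomposition. The property thus survives the addition of levels on an open set of rates. It does not survive unequal couplings: among purely dissipative two-level arrays, only collections of independent Dicke ensembles stay separable after full inversion.

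The entanglement in Theorems~\ref{th:branch} and~\ref{th:array} is established at late times, where it can be exponentially small. We have not bounded its onset time or its maximum, and the threshold $4q+2$ is not claimed to be optimal. Two classification problems remain open: general non-Euclidean level schemes started from the top level, and arrays with $J\ne0$ that are not covered by the Lemma.

\end{document}
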